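\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\newtheorem{ex}[dfn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem*{introthm}{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Si}{\mathrm{Si}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbQ}{\mathbb{Q}}
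\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfl}{\mathbf{l}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\frakN}{\mathfrak{N}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title[Primitive coefficients of Hermitian Klingen--Eisenstein series]
{A Short Proof of the Primitive Fourier Coefficient Formula for Hermitian Klingen--Eisenstein Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
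Takeda has expressed the primitive Fourier coefficients of a Klingen--Eisenstein series on \(\mathrm U_{n,n}\), induced from a cusp form on \(\mathrm U_{r,r}\), through those of a Siegel Eisenstein series and a Petersson product.
The printed formula needs three corrections, as we show by examples.
We give a short proof of the corrected formula in the original generality: every CM extension, principal congruence level, vector-valued weights, and the whole range \(\mu\ge n+r\).
It follows from one identity in which the cusp form does not appear, namely that a primitive Fourier--Jacobi coefficient of a Siegel Eisenstein series is a multiple of a Jacobi Eisenstein series.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Congruences between Klingen--Eisenstein series and cusp forms are detected on Fourier coefficients, and the usual way to reach these coefficients is the pullback formula of Garrett and Shimura \cite{Garrett,Shimura97}.
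For Siegel modular forms they were computed by B\"ocherer \cite{Boecherer} and Kitaoka \cite{Kitaoka}.
The answer is simplest for the primitive coefficients, which are obtained by M\"obius inversion \cite{BR}.
Takeda \cite{Takeda} has given a formula for the primitive coefficients in the Hermitian case, based on \cite{TakedaPull,TakedaDiff,TakedaCong}.

Our aim is a simpler proof of that formula.
Write \(G_m=\mathrm U_{m,m}\) for the quasi-split unitary group of a CM extension \(E/F\), and fix \(1\le r<n\).
We consider a holomorphic cusp form \(f\) on \(G_r\) that generates an irreducible representation and has principal level \(\frakN\), prime to \(2\) and to the relative discriminant.
The weights, their scalar part \(\mu\), and the character \(\chi\) are described in Section~\ref{sec:prelim}.
Let \(C\) be the constant of the pullback formula, and put \(c_f=C/(f^\dagger,f^\dagger)\).
For a cusp \(\gamma\) and a positive definite index \(T\), let \(A^{\prim}_{\Kl}(\gamma,T)\) and \(A^{\prim}_{\Si}(\gamma,T)\) be the primitive coefficients of the Klingen--Eisenstein series of \(f\) and of the normalized Siegel Eisenstein series, both of degree \(n\).
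We prove the following as Theorem~\ref{thm:main}.

\begin{introthm}
Let \(\mu\ge n+r\), and exclude the case where \(F=\bbQ\), \(\mu=n+r+1\) and \(\chi_0=\chi_{E/F}^{n+r+1}\). Then
\[
 c_fA^{\prim}_{\Kl}(\gamma,T)
 =A^{\prim}_{\Si}(\gamma^\circ,T)\,
 \frac{(\Phi_{\gamma,T},f^\dagger)}{(f^\dagger,f^\dagger)}.
\]
The holomorphic automorphic form \(\Phi_{\gamma,T}\) is built in \eqref{eq:Phi} from finitely many products of theta series and Siegel Eisenstein series of degree \(r\).
The cusp \(\gamma^\circ\) agrees with \(\gamma\) away from \(\frakN\), and it equals \(\gamma\) if \(\frakN=\calO_F\) or \(A^{\prim}_{\Si}(\gamma,T)\ne0\).
\end{introthm}

This covers all the fields, levels, weights, cusps and indices of \cite[Theorem~4.5]{Takeda}.
It is not literally that statement, which is false with the definitions printed there.
We depart from them in three places.
\begin{enumerate}
\item[(a)] \emph{Normalization.}
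Fourier coefficients and components of a form at a finite adelic point are divided by the value of the spherical section at that point.
This gives the classical notion of primitive coefficient.
Without it the formula fails at level one (Example~\ref{ex:norm}).
\item[(b)] \emph{Primes dividing the level.}
At these primes the Schwartz function of the theta series is a local Whittaker integral, and \(\gamma^\circ\) replaces \(\gamma\) on the right.
It can happen that \(A^{\prim}_{\Si}(\gamma,T)\) vanishes and the left side does not (Example~\ref{ex:level}).
\item[(c)] \emph{Vector-valued weights.}
The differential operator acts on the products of theta and Eisenstein series, and not on the theta factors alone.
Otherwise the result need not be automorphic (Example~\ref{ex:vector}).
\end{enumerate}
At level one and scalar weight only (a) remains; see Remark~\ref{rem:compare}.

The argument of \cite{Takeda} expands both \(f^\dagger\) and the Eisenstein series of degree \(n+r\) in Fourier series, uses a formula for singular coefficients, and compares two Rankin--Selberg unfoldings on each adelic component.
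We need none of these steps.
Instead we compute the primitive coefficient of the pullback kernel itself, and find \(A^{\prim}_{\Si}(\gamma^\circ,T)\Phi_{\gamma,T}\).
For \(\mu>2(n+r)\) this is a term-by-term identity, given by two lemmas of linear algebra (Lemmas~\ref{lem:unfold} and~\ref{lem:moebius}).
For smaller \(\mu\) we insert one holomorphic projection (Lemma~\ref{lem:proj}) before continuing analytically.
The cusp form enters only at the last step.

The closest precedent for the kernel identity is B\"ocherer's Fourier--Jacobi expansion of holomorphic Siegel Eisenstein series of level one \cite[Satz~7]{Boecherer}.
The adelic unfolding in Lemma~\ref{lem:unfold} follows Ikeda \cite{Ikeda}, and Skinner and Urban \cite{SU} combined such an unfolding with a pullback formula on unitary groups.
The M\"obius cancellation at the end of Lemma~\ref{lem:moebius} is the one in \cite{Takeda}, and is a form of Weisner's theorem \cite{Weisner}.
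Ikeda observed that nonholomorphic Fourier--Jacobi coefficients are no longer finite sums of products of theta and Eisenstein series.
We get around this with Bargmann's projection \cite{Bargmann}.

Section~\ref{sec:prelim} collects the definitions and the standard analytic facts.
Section~\ref{sec:pullback} recalls the pullback formula and supplies its local factors at \(\frakN\).
The theorem is proved in Section~\ref{sec:primitive}, and Section~\ref{sec:examples} contains the three examples.
No result of \cite{Takeda} is used, and we do not revisit its arithmetic applications.

\subsection*{Notation}
The sets of finite and infinite places of \(F\) are \(\bfh\) and \(\bfa\), and \(\bbA=\bbA_\bfh\times\bbA_\infty\) is its adele ring.
A subscript \(\frakN\) denotes the components at the primes dividing \(\frakN\), and a superscript \(\frakN\) denotes the other finite components.
We put \(\Oh=\prod_{v\in\bfh,\,v\nmid\frakN}\calO_{E,v}\).
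The different of \(F\) is \(\mathfrak d_F\), and \(\chi_{E/F}\) is the quadratic character of \(E/F\).

Put \(X^*={}^t\overline X\), and let \(\Her_m\) be the \(F\)-vector group of Hermitian matrices of size \(m\).
We use a product measure on \(\Her_m(\bbA)\) that gives \([\Her_m]=\Her_m(F)\backslash\Her_m(\bbA)\) volume one.
For a matrix \(A\) we write \(\psi(A)=\psi_F(\tr A)\), where \(\psi_F\) is the standard character of \(\bbA/F\).
Its archimedean part is \(\bfe(A)=\exp(2\pi i\tr_\infty A)\), where \(\tr_\infty A=\sum_{v\in\bfa}\tr A_v\).

\section{Preliminaries}\label{sec:prelim}

\subsection{Unitary groups and automorphic forms}
Put
\[
 w_m=\begin{pmatrix}0&-I_m\\ I_m&0\end{pmatrix},\qquad
 \bfn(B)=\begin{pmatrix}I_m&B\\0&I_m\end{pmatrix},\qquad
 \bft(a)=\begin{pmatrix}a&0\\0&(a^*)^{-1}\end{pmatrix},
\]
where \(B\) is Hermitian.
The group \(G_m\) is defined by \(g^*w_mg=w_m\), and its Siegel parabolic \(P_m\) consists of the elements \(\bfn(B)\bft(a)\).
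Sending \(g\) to the span of its last \(m\) rows identifies \(P_m\backslash G_m\) with the variety of Lagrangians, that is, of maximal isotropic spaces of row vectors.
Let \(K_m\subset G_m(\bbA_\bfh)\) be the group of integral points and \(K_m(\frakN)\) its principal congruence subgroup.
We have \(G_m(\bbA_\bfh)=P_m(\bbA_\bfh)K_m\).

For \(v\in\bfa\) fix positive integers \(\kappa_v,\nu_v\) with sum \(\mu\), and partitions \(\bfk_v,\bfl_v\) of length at most \(r\).
Let \(\chi\) be an unramified unitary Hecke character of \(E\) with \(\chi_v(z)=(z/|z|)^{\kappa_v-\nu_v}\) for \(v\in\bfa\), and let \(\chi_0=\chi|_{\bbA^\times}\).
We put \(s_0=\mu/2\) and assume throughout that
\begin{equation}\label{eq:hyp}
 \mu\ge n+r,\qquad (F,\mu,\chi_0)\ne(\bbQ,\,n+r+1,\,\chi_{E/F}^{n+r+1}).
\end{equation}
For an invertible adelic matrix \(a\) put
\[
 \lambda_s(a)=|\det(a^*a)|^s\chi(\det a^*).
\]
The spherical section on \(G_m(\bbA_\bfh)\) is \(\lambda_s(\bfn(B)\bft(a)k)=\lambda_s(a)\), where \(k\in K_m\).

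Let \(\calH_m\) be the set of \(Z=(Z_v)_{v\in\bfa}\) with \(\Im Z_v=(Z_v-Z_v^*)/2i>0\), and put \(\Delta(Z)=\prod_v\det\Im Z_v\).
For a representation \(\rho\) of \(\prod_{v\in\bfa}\GL_m(\mathbb C)^2\) and \(g=\smat{A&B\\C&D}\), put
\[
 (\varphi|_\rho g)(Z)=\rho(CZ+D,\overline C\,{}^tZ+\overline D)^{-1}\varphi(gZ).
\]
For \(\rho=\boxtimes_v({\det}^{\kappa_v}\boxtimes{\det}^{\nu_v})\) we write \(|_{\kappa,\nu}\), or simply \(|\).
The weight \(\rho_m\) is the tensor product of this character with the representation of highest weights \((\bfk_v,\bfl_v)_v\).
The weight \(\rho'_m\) is defined in the same way from \((\bfl_v,\bfk_v)_v\).

An adelic form \(\calF\) of weight \(\rho\) is viewed as a function on \(G_m(\bbA_\bfh)\times\calH_m\) by the rule \(\calF(gg_\infty)=(\calF(g,\cdot)|_\rho g_\infty)(iI_m)\).
The Petersson product \((\ ,\ )\) is the integral over \(G_r(F)\backslash G_r(\bbA)\) of an invariant inner product, linear in the first variable.
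We take \(\vol(K_r)=1\) and the archimedean normalizations of \cite[\S2.1]{Takeda}, which play no role in the proof.

\subsection{Differential operators}\label{subsec:diff}
We write points of \(\calH_{n+r}\) as
\[
 Z=\begin{pmatrix}z_0&z_1\\z_2&\tau\end{pmatrix},\qquad z_0\in\calH_n,\quad\tau\in\calH_r,
\]
and row vectors of length \(2(n+r)\) as \((x_1,x_2,y_1,y_2)\), with blocks of lengths \(n,r,n,r\).
The embedding \(\iota:G_n\times G_r\to G_{n+r}\) lets \(G_n\) act on \((x_1,y_1)\) and \(G_r\) on \((x_2,y_2)\).
We identify \(h\in G_r\) with \(\iota(1,h)\).

Let \(\bbD\) be the normalized operator of \cite[Theorem~5.13]{TakedaDiff}, divided by \((2\pi i)^{\sum_v(|\bfk_v|+|\bfl_v|)}\) and followed by restriction to \(z_1=z_2=0\).
It comes from the enveloping algebra, so it applies to smooth forms.
On holomorphic functions it has constant coefficients, and
\[
 \bbD\,\bfe(RZ)=P(R)\,\bfe(R_{11}z_0)\bfe(R_{22}\tau),\qquad
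 \bbD(\varphi|\iota(g,h))=(\bbD\varphi)|_{\rho_n}g\,|_{\rho_r'}h.
\]
Here \(P\) is a polynomial with values in \(V_{\rho_n}\otimes V_{\rho_r'}\), and \(R_{11},R_{22}\) are the diagonal blocks of \(R\).

\subsection{Siegel Eisenstein series}
A \emph{section} of degree \(m\) is a function \(\varepsilon(g,s)\) of \(g\in G_m(\bbA_\bfh)\) that is entire in \(s\), is right invariant under a fixed open subgroup, and satisfies \(\varepsilon(\bfn(B)\bft(a)g,s)=\lambda_s(a)\varepsilon(g,s)\).
Its Eisenstein series is
\begin{equation}\label{eq:Eis}
 \sum_{\alpha\in P_m(F)\backslash G_m(F)}\varepsilon(\alpha g,s)\,(\Delta^{s-\mu/2}|_{\kappa,\nu}\alpha)(Z).
\end{equation}
For totally positive definite \(T\in\Her_n(F)\) and \(z_0\in\calH_n\), put
\[
 H_s(z_0)=\int_{\Her_n(\bbA_\infty)}
 \prod_{v\in\bfa}\frac{|\det(z_{0,v}+U_v)|^{\mu-2s}}{\det(z_{0,v}+U_v)^{\mu}}\;\bfe(-TU)\,dU.
\]
We quote three standard facts.

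\begin{prop}\label{prop:facts}\leavevmode
\begin{enumerate}
\item \textup{(\cite[\S16 and 17.7]{Shimura00})}
Here \(\chi\) may be ramified and \(\kappa_v,\nu_v\) may be zero.
The series \eqref{eq:Eis} converges absolutely for \(\Re s>m\) and continues meromorphically, with moderate growth locally uniformly in \(s\).
If \(\mu\ge m\), it is finite at \(s=\mu/2\).
Its value there is holomorphic in \(Z\) unless \((F,\mu,\chi_0)=(\bbQ,m+1,\chi_{E/F}^{m+1})\).
\item \textup{(\cite{Karel})}
For a local section \(\varepsilon_v\) of degree \(n\) at \(v\in\bfh\), the integral
\(\int_{\Her_n(F_v)}\varepsilon_v(w_n\bfn(U),s)\overline{\psi(TU)}\,dU\)
equals the integral over any large enough lattice.
So it is a finite sum, and is entire in \(s\).
\item \textup{(\cite[\S\S1, 3]{Shimura82})}
The function \(H_s\) is entire in \(s\), and is bounded on \(\Im z_0\ge I_n\) locally uniformly in \(s\).
Since \(\mu\ge n\), we have \(H_{s_0}(z_0)=c_T\,\bfe(Tz_0)\) with a constant \(c_T\ne0\).
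\end{enumerate}
\end{prop}

Shimura states (1) for the sections supported on \(P_m(\bbA_\bfh)K_m(\mathfrak c)\), with \(\mathfrak c\) an ideal divisible by the conductor.
Restriction to \(K_m\) shows that every section is a finite combination, with entire coefficients, of right translates of these.

Let \(\varepsilon_m\) be the section equal to \(\lambda_s\) on \(P_m(\bbA_\bfh)K_m(\frakN)\) and to zero elsewhere, and let \(E_m(g,Z,s)\) be its Eisenstein series.
The normalized Siegel Eisenstein series of degree \(n\) is \(\bbL E_n(g,Z,s_0)\), where
\[
 \bbL=\prod_{j=0}^{n-1}L^{(\frakN)}(1-\mu+j,\chi_0^{-1}\chi_{E/F}^j)
\]
is a product of Hecke \(L\)-values without their Euler factors at \(\frakN\).

\section{Pullback formula}\label{sec:pullback}

Let \(f\) be a holomorphic cusp form of weight \(\rho_r\) and level \(K_r(\frakN)\) that generates an irreducible representation \(\bigotimes_v\pi_v\).
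Put
\[
 h^\natural=\smat{0&I_r\\I_r&0}h\smat{0&I_r\\I_r&0},\qquad
 f^\dagger(h)=\chi(\det h)^{-1}\overline{f(h^\natural)}.
\]
Then \(f^\dagger\) is a cusp form of weight \(\rho_r'\).

Let \(P_{n,r}\subset G_n\) be the standard parabolic with Levi quotient \(p\mapsto(a_p,h_p)\in\GL_{n-r}\times G_r\), where \(G_r\) occupies the last \(r\) coordinates.
The same coordinates embed \(V_{\rho_r}\) in \(V_{\rho_n}\).
The \emph{Klingen section} takes the value \(\lambda_s(a_p)\rho_n(k_\infty)^{-1}f(h_p)\) at \(pkk_\infty\), for \(p\in P_{n,r}(\bbA)\), \(k\in K_n(\frakN)\) and \(k_\infty\) fixing \(iI_n\), and it vanishes elsewhere.
Its sum over \(P_{n,r}(F)\backslash G_n(F)\) is the Klingen--Eisenstein series \([f](g,s)\).

Put
\[
 e_r=\begin{pmatrix}0\\I_r\end{pmatrix}\in\Mat_{n,r},\qquad
 S_0=\begin{pmatrix}0&e_r\\{}^te_r&0\end{pmatrix},\qquad
 \xi=\begin{pmatrix}I_{n+r}&0\\S_0&I_{n+r}\end{pmatrix}.
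\]
Let \(\theta\in K_{n+r}\) be equal to \(\xi\) at the primes dividing \(\frakN\) and to \(1\) elsewhere.
The pullback kernel is
\[
 \calE(g,h,s)=\bbL\,\bbD E_{n+r}(\iota(g,h)\theta^{-1},s)\qquad(g\in G_n(\bbA),\ h\in G_r(\bbA)).
\]

\subsection{Local pullback integrals}
We quote the following from \cite[\S\S5.1--5.3]{TakedaPull}; see \cite[\S4]{TakedaCong} for the two weights \(\kappa,\nu\).
The unfolding in it does not depend on the choice of section.

\begin{prop}\label{prop:unfoldpull}
For large \(\Re s\) we have
\[
 (\calE(g,\cdot,s),f^\dagger)=\bbL\sum_{\alpha\in P_{n,r}(F)\backslash G_n(F)}\calZ(\alpha g,s),
\]
where \(\calZ(g,s)\) is the integral over \(G_r(\bbA)\), against \(f^\dagger\), of the term of \(\bbD E_{n+r}\) indexed by \(\xi\).
If \(f=\bigotimes_vf_v\), then \(\calZ=\bigotimes_v\calZ_v\), and \(\calZ_v\) transforms under \(P_{n,r}(F_v)\) like the local Klingen section.
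If \(v\nmid\frakN\), finite or infinite, then \(\calZ_v\) is that section times a scalar \(C_v(s)\).
\end{prop}

For \(v\mid\frakN\) the local integral is
\[
 \calZ_v(g,s)=\int_{G_r(F_v)}\varepsilon_{n+r}(\xi\iota(g,h^\natural)\xi^{-1},s)\,\chi(\det h)\,\pi_v(h)f_v\,dh.
\]
The next lemma is \cite[Proposition~3.4]{Takeda}. We give a different proof.

\begin{lem}\label{lem:level}
For \(v\mid\frakN\), the integral \(\calZ_v\) is the local Klingen section times \(\vol(K_r(\frakN)_v)\).
\end{lem}

\begin{proof}
We work at \(v\).
Let \(\ell\) be the Lagrangian of \(\xi\).
Its stabilizer in \(G_n\times G_r\) is \(\{(p,h_p^\natural):p\in P_{n,r}\}\), and the integrand vanishes unless \(\ell\,\iota(g,h^\natural)\in\ell K_{n+r}(\frakN)\).

The projection to \((x_1,y_1)\) maps the integral points of \(\ell\) isomorphically onto a direct summand of \(\calO_{E,v}^{2n}\).
The differential at \(1\) of the map \(g\mapsto\ell\,\iota(g,1)\) is the restriction of Hermitian forms to this summand, so it is surjective.
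Both \(G_n\) and the variety of Lagrangians are smooth over \(\calO_{F_v}\), because \(v\) is unramified in \(E\).
Hensel's lemma therefore gives \(\ell K_{n+r}(\frakN)=\ell\,\iota(K_n(\frakN),1)\).

So the integrand vanishes unless \(g\in pK_n(\frakN)\) and \(h=h_p\) for some \(p\in P_{n,r}(F_v)\).
Thus \(\calZ_v\), which is right \(K_n(\frakN)\)-invariant, has the required support.
For \(g=1\) the condition says that \(h\in K_r(\frakN)\), and there the integrand is \(f_v\).
\end{proof}

\subsection{Global pullback formula}
Put \(C(s)=\bbL\vol(K_r(\frakN))\prod_{v\nmid\frakN}C_v(s)\).
Proposition~\ref{prop:unfoldpull} and Lemma~\ref{lem:level} give, by linearity in \(f\) and meromorphic continuation,
\begin{equation}\label{eq:pullback}
 (\calE(g,\cdot,s),f^\dagger)=C(s)\,[f](g,s).
\end{equation}
The value \(C=C(s_0)\) is the constant \(C^{(\frakN)}_{n+r,\kappa,\nu}(f;\chi)\) of \cite{Takeda}.
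It is an explicit multiple of a standard \(L\)-value, but we do not need its evaluation.

The left side of \eqref{eq:pullback} is finite at \(s_0\), by Proposition~\ref{prop:facts}(1) and the rapid decay of \(f^\dagger\).
We write \(C[f]\) for its value there, and read \(c_f\) times a coefficient of \([f]\) accordingly.
This is the ordinary product whenever both factors are finite at \(s_0\), in particular when \(C(s_0)\) is finite and nonzero.
The hypothesis on \(L^{(\frakN)}(1,f,\mathrm{St})\) in \cite{Takeda} serves only that purpose, so we do not impose it.

\section{Primitive Fourier coefficients}\label{sec:primitive}

\subsection{Primitive Fourier coefficients and Whittaker integrals}\label{subsec:whittaker}
A cusp representative is an element \(\gamma=\bft(c)k\) of \(G_n(\bbA_\bfh)\), where \(c\) is trivial at the primes dividing \(\frakN\) and \(k\in K_{n,\frakN}\).
Fix such a \(\gamma\) and a totally positive definite \(T\in\Her_n(F)\), and put \(L=c\Oh^n\).
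A lattice \(M=c_M\Oh^n\) is \emph{integral} if \(x^*Tx\in\mathfrak d_F^{-1}\Oh\) for all \(x\in M\).
We assume that \(T\) is a Fourier index of level \(\frakN\) at \(\gamma\).
This means that \(L\) is integral and that \(\psi_v(TU)=1\) for \(v\mid\frakN\) and Hermitian \(U\equiv0\bmod\frakN\).

Let \(\calP\) be the finite poset of integral lattices containing \(L\), and let \(\mu_\calP\) be its M\"obius function.
This is the poset of \cite[Definition~4.1]{Takeda}.
For \(M\in\calP\) put \(\gamma_M=\bft(c_M)k\).
For a form \(\calF\) of degree \(n\) or \(n+r\), put
\[
 \calF_T(g,Z)=\int_{[\Her_n]}\calF(\bfn(U_\bfh)g,Z+U_\infty)\,\overline{\psi(TU)}\,dU,
\]
where \(U\) stands for \(\diag(U,0)\) in degree \(n+r\).

\begin{dfn}\label{def:prim}
For \(\calF\) of degree \(n\), put
\[
 A_\calF(g,T)=\lambda_{s_0}(g)^{-1}e^{2\pi\tr_\infty T}\calF_T(g,iI_n),\qquad
 A^{\prim}_\calF(\gamma,T)=\sum_{M\in\calP}\mu_\calP(L,M)A_\calF(\gamma_M,T).
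\]
The subscripts \(\Kl\) and \(\Si\) refer to \([f]\) and \(\bbL E_n\) at \(s=s_0\).
\end{dfn}

The factor \(\lambda_{s_0}(g)^{-1}\) is correction (a).
For an \(r\times n\) matrix \(X\), put
\[
 \bfm(X)=\bft\begin{pmatrix}I_n&X^*\\0&I_r\end{pmatrix},\qquad
 R_{T,X}=\begin{pmatrix}T&TX^*\\XT&XTX^*\end{pmatrix},
\]
so that \(\bfe(Tz_0)|\bfm(X)=\bfe(R_{T,X}Z)\).
For \(y\in G_{n+r}(\bbA_\bfh)\) and \(\Re s>n\), put
\[
 W(y,s)=\int_{\Her_n(\bbA_\bfh)}\varepsilon_{n+r}\bigl(\iota(w_n\bfn(U),1)\,y,s\bigr)\,\overline{\psi(TU)}\,dU.
\]
This factors as \(W^\frakN W_\frakN\).
The function \(g\mapsto\varepsilon_{n+r}(\iota(g,1)y,s)\) is a section of degree \(n\), equal to \(\varepsilon_n\) for \(y=1\).
Hence \(W_\frakN\) is entire, by Proposition~\ref{prop:facts}(2).
The Lagrangian of \(\iota(w_n\bfn(U),1)\) is
\[
 \ell_U=\{(x_1,0,x_1U,y_2)\}.
\]

\begin{lem}\label{lem:unfold}
For \(\Re s>n+r\),
\begin{align}
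 (E_{n+r})_T(y,Z,s)&=\sum_{\eta}\sum_{X\in\Mat_{r,n}(E)}W(\bfm(X)\eta y,s)\,
 \bigl(\Delta(Z)^{s-s_0}H_s(z_0)\bigr)\big|\bfm(X)\eta,\label{eq:FJ}\\
 (E_n)_T(g,z_0,s)&=W(\iota(g,1),s)\,\Delta(z_0)^{s-s_0}H_s(z_0),\label{eq:FC}
\end{align}
where \(\eta\) runs over representatives of \(P_r(F)\backslash G_r(F)\).
\end{lem}

\begin{proof}
Group the terms of \eqref{eq:Eis} by the image \(x_1(\ell)\subset E^n\) of their Lagrangian \(\ell\).
Each group is stable under the rational translations \(\bfn(U)\).
Suppose that the image is annihilated by a column \(u\ne0\).
Then \(\bfn(tuu^*)\) fixes \(\ell\) pointwise for \(t\in\bbA\), so every term of the group is invariant under \(U\mapsto U+tuu^*\).
The character \(\psi(TU)\) is not invariant, since \(u^*Tu\ne0\).
So this group contributes zero.

Now let \(x_1(\ell)=E^n\).
The kernel of \(x_1\) on \(\ell\) has dimension \(r\).
It projects injectively to \((x_2,y_2)\), because a nonzero vector \((0,0,y_1,0)\) is not orthogonal to \(\ell\).
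Its image is the Lagrangian of a unique \(\eta\).
On \(\ell\eta^{-1}\), the equation \(x_1=0\) implies \(x_2=0\), so \(x_2=x_1X^*\) for a unique \(X\).
On \(\ell\eta^{-1}\bfm(X)^{-1}\) we have \(x_2=0\), so this Lagrangian is \(\ell_U\) for a unique \(U\in\Her_n(F)\).

The remaining cosets are therefore represented, once each, by \(\iota(w_n\bfn(U),1)\bfm(X)\eta\).
Since \(\bfn(U)\) commutes with \(\bfm(X)\) and \(\eta\), the sum over \(U\) unfolds the integral to \(\Her_n(\bbA)\).
The finite places give \(W\), and the infinite places give \(\Delta^{s-s_0}H_s\).
This proves \eqref{eq:FJ}. The same argument with \(r=0\) proves \eqref{eq:FC}.
\end{proof}

We record how \(W\) transforms.
For Hermitian \(S\) of size \(n+r\) and invertible \(a\) of size \(r\),
\begin{equation}\label{eq:W1}
 W\bigl(\bfn(S)\,\bft\smat{I_n&0\\ *&a}\,y,s\bigr)=\psi(TS_{11})\lambda_s(a)W(y,s).
\end{equation}
Indeed, the block \(S_{11}\) is absorbed by translating \(U\).
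If \(S_{11}=0\), the element in front of \(y\) preserves each \(\ell_U\) and acts on it with determinant \(\det(a^*)^{-1}\), so it multiplies the integrand by \(\lambda_s(a)\).
Moving \(\bfm(X)\) to the right, we deduce
\begin{equation}\label{eq:W2}
 W(\bfm(X)\bfn(S)\bft(a)y,s)=\psi(R_{T,X}S)\lambda_s(a)W(\bfm(a^*X)y,s).
\end{equation}
Both rules hold separately for \(W^\frakN\) and \(W_\frakN\).

Put \(k^\circ=k\) if \(W_\frakN(\iota(k,1),s_0)\ne0\), and \(k^\circ=w_n^{-1}\in K_{n,\frakN}\) otherwise.
Define
\[
 \gamma^\circ=\bft(c)k^\circ,\qquad b=W_\frakN(\iota(k^\circ,1),s_0).
\]
Then \(b\ne0\), because in the second case the integrand is the characteristic function of \(U\equiv0\bmod\frakN\).
If \(\frakN=\calO_F\), then \(\gamma^\circ=\gamma\) and \(b=W_\frakN=1\).

For \(h\in G_r(\bbA_\bfh)\) with \(h^\frakN\in\bfn(B)\bft(a)K_r\), define a function of the finite adelic \(r\times n\) matrix \(X\) by
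\begin{equation}\label{eq:phi}
 \phi(h,s)(X)=\lambda_s(a)\,\psi(XTX^*B)\,\mathbf 1_{X^*a\Oh^r\subset L}
 \cdot b^{-1}W_\frakN(\bfm(X)\iota(k,h)\theta^{-1},s).
\end{equation}
The factors before the dot are taken away from \(\frakN\).
Their product does not depend on the choice of \(B\) and \(a\), since \(L\) is integral.
The function \(\phi\) is right \(K_r(\frakN)\)-invariant, and \eqref{eq:W2} gives
\begin{equation}\label{eq:phirule}
 \phi(\bfn(B)\bft(a)h,s)(X)=\lambda_s(a)\psi(XTX^*B)\,\phi(h,s)(a^*X).
\end{equation}

\begin{lem}\label{lem:moebius}
For \(\Re s>n\), put
\[
 \sigma(M)=\lambda_s(c_M)^{-1}W^\frakN(\iota(\bft(c_M),1),s),\qquad
 \beta(s)=\sum_{M\in\calP}\mu_\calP(L,M)\sigma(M).
\]
Then
\[
 \sum_{M\in\calP}\mu_\calP(L,M)\lambda_s(c_M)^{-1}W(\bfm(X)\iota(\gamma_M,h)\theta^{-1},s)
 =b\,\beta(s)\,\phi(h,s)(X).
\]
\end{lem}

\begin{proof}
The factors at \(\frakN\) agree by definition.
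Away from \(\frakN\) we may take \(h=1\), by \eqref{eq:W2} and \eqref{eq:phirule}.
Put \(N=X^*\Oh^r\).
Column operations give
\[
 \begin{pmatrix}c_M&X^*\\0&I_r\end{pmatrix}\in
 \begin{pmatrix}I_n&0\\ *&a\end{pmatrix}
 \begin{pmatrix}c_{M+N}&0\\0&I_r\end{pmatrix}\GL_{n+r}(\Oh)
\]
for some \(a\), and determinants give \(\lambda_s(c_M)=\lambda_s(a)\lambda_s(c_{M+N})\).
Hence, by \eqref{eq:W1},
\[
 \lambda_s(c_M)^{-1}W^\frakN(\bfm(X)\iota(\bft(c_M),1),s)=\sigma(M+N).
\]

For any lattice \(M\), any \(x\in M\) and any integral \(t\in\bbA_\bfh^\frakN\), rule \eqref{eq:W1} with \(S=\diag(txx^*,0)\) gives \(\sigma(M)=\psi_F(tx^*Tx)\sigma(M)\).
So \(\sigma\) vanishes on lattices that are not integral.
By M\"obius inversion we can therefore write \(\sigma(M)=\sum_{M\subset M'\in\calP}\sigma^{\prim}(M')\) for all \(M\supset L\), with \(\sigma^{\prim}(L)=\beta(s)\).
It follows that
\[
 \sum_{M\in\calP}\mu_\calP(L,M)\sigma(M+N)
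 =\sum_{N\subset M'\in\calP}\sigma^{\prim}(M')\sum_{L\subset M\subset M'}\mu_\calP(L,M)
 =\mathbf 1_{N\subset L}\,\beta(s).\qedhere
\]
\end{proof}

\subsection{Theta series and Siegel Eisenstein series}
Choose integers \(0\le\kappa_v'\le\kappa_v\) and \(0\le\nu'_v\le\nu_v\) with \(\kappa_v'+\nu_v'=n\).
Choose a Hecke character \(\chi_T\) of \(E\) with \(\chi_T|_{\bbA^\times}=\chi_{E/F}^n\) and \(\chi_{T,v}(z)=(z/|z|)^{\nu_v'-\kappa_v'}\) for \(v\in\bfa\).
The Weil representation of \(G_r\) attached to \(T\) and \(\chi_T\) \cite{Kudla} satisfies
\begin{equation}\label{eq:Weil}
 (\omega(\bfn(B)\bft(a))\varphi)(X)=|\det(a^*a)|^{n/2}\chi_T(\det a)\,\psi(XTX^*B)\,\varphi(a^*X).
\end{equation}
For a Schwartz function \(\varphi\) at the finite places, put
\[
 \Theta(\varphi)(Z)=\sum_{X\in\Mat_{r,n}(E)}\varphi(X)\,\bfe(R_{T,X}Z)\qquad(Z\in\calH_{n+r}).
\]
The classical theta transformation law reads
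\begin{equation}\label{eq:theta}
 \Theta(\omega(\eta)\varphi)|_{\kappa',\nu'}\eta=\Theta(\varphi)\qquad(\eta\in G_r(F)).
\end{equation}

Let \(h\in K_r\).
The factor \(W_\frakN\) in \eqref{eq:phi} is unchanged if \(\bfm(X)\) is multiplied on the right by an element of \(K_{n+r}(\frakN)\).
So it depends only on \(X\) modulo \(\frakN\).
By \eqref{eq:W2}, applied to off-diagonal \(S\equiv0\bmod\frakN\), it also vanishes outside a fixed lattice.
Thus the functions \(\phi(h,s)\), for \(h\in K_r\) and all \(s\), lie in one finite-dimensional space of Schwartz functions.
Since \(\omega\) is smooth, the same is true of the functions \(\omega(h)^{-1}\phi(h,s)\).
Let \((\varphi_j)\) be a basis of the span of the latter.
Comparing \eqref{eq:phirule} with \eqref{eq:Weil}, we obtain
\begin{equation}\label{eq:expand}
 \phi(h,s)=\sum_j\varepsilon^{(j)}(h,s-n/2)\,\omega(h)\varphi_j\qquad(h\in G_r(\bbA_\bfh)),
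\end{equation}
where the \(\varepsilon^{(j)}\) are sections of degree \(r\) for the character \(\chi\chi_T\).

Let \(E^{(j)}\) be the Eisenstein series of \(\varepsilon^{(j)}\), of weight \((\kappa-\kappa',\nu-\nu')\), and put
\[
 \calK(h,Z,s)=\sum_j\Theta(\omega(h)\varphi_j)(Z)\;E^{(j)}(h,\tau,s-n/2).
\]
By \eqref{eq:theta} and \eqref{eq:expand}, for large \(\Re s\) this is the Jacobi Eisenstein series
\begin{equation}\label{eq:K}
 \calK(h,\cdot,s)=\sum_{\eta\in P_r(F)\backslash G_r(F)}
 \bigl(\Delta(\tau)^{s-s_0}\,\Theta(\phi(\eta h,s))\bigr)\big|\eta.
\end{equation}
In particular \(\calK\) is independent of the choices, automorphic for \(G_r(F)\), and right \(K_r(\frakN)\)-invariant.
Condition \eqref{eq:hyp} is exactly what Proposition~\ref{prop:facts}(1) requires for degree \(r\), weight \(\mu-n\) and character \(\chi\chi_T\).
So \(\calK\) is finite at \(s_0\), and its value there is holomorphic in \(Z\).
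We define
\begin{equation}\label{eq:Phi}
 \Phi_{\gamma,T}(h,\tau)=\bfe(-Tz_0)\,\bbD\,\calK(h,Z,s_0).
\end{equation}
By Subsection~\ref{subsec:diff}, this is independent of \(z_0\) and is a holomorphic automorphic form of weight \(\rho'_r\) and level \(\frakN\), with coefficients in \(V_{\rho_n}\).
The growth condition holds because only semidefinite indices occur in its Fourier expansions.

\begin{rem}\label{rem:compare}
Let \(\frakN=\calO_F\), \(\delta=\bft(a)\) and \(L_\delta=a\Oh^r\).
The component \(\Phi_{\gamma,T,\delta}\) of \cite[\S4.2]{Takeda} is built from the characteristic function of \(X^*L_\delta\subset L\).
(This condition makes \(R_{T,X}\) integral on \(L\oplus L_\delta\).)
That function is \(\lambda_s(\delta)^{-1}\phi(\delta,s)\), and the dual bases used there give an expansion \eqref{eq:expand} of \(h\mapsto\lambda_s(\delta)^{-1}\phi(h\delta,s)\).
Suppose that, for each \(v\), one of \(\bfk_v,\bfl_v\) is zero.
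By homogeneity \(P(R)\) does not involve \(R_{22}\), so \(\bbD\) does not differentiate the Eisenstein factors.
Then \eqref{eq:K} shows that \(\Phi_{\gamma,T,\delta}=\lambda_{s_0}(\delta)^{-1}\Phi_{\gamma,T}(\delta,\cdot)\).
\end{rem}

\subsection{Holomorphic projection}
This subsection is needed only when \(\mu\le2(n+r)\).
The \emph{Jacobi group} is the subgroup of \(G_{n+r}(\bbA_\infty)\) generated by the \(\bfm(X)\), the \(\bfn(S)\) and \(G_r(\bbA_\infty)\).
For fixed \(\tau\), each of its elements acts on \(z=(z_1,z_2)\) by an invertible complex affine map and adds a holomorphic function of \(z\) to \(z_0\).
Its scalar automorphy factor depends only on \(\tau\).

Let \(\Sigma\subset\calH_{n+r}\) be the set on which the upper left block of \((\Im Z)^{-1}\) is \(I_n\).
With \(Y=\Im\tau\), it is given by
\begin{equation}\label{eq:Sigma}
 \Im z_0=I_n+\tfrac14(z_1-z_2^*)Y^{-1}(z_1-z_2^*)^*.
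\end{equation}
On \(\Sigma\) we have \(\Delta(Z)=\Delta(\tau)\) and \(\Im z_0\ge I_n\).
The Jacobi group preserves \(\Sigma\), because \((\Im gZ)^{-1}=(CZ+D)(\Im Z)^{-1}(CZ+D)^*\) and the first \(n\) rows of \(CZ+D\) are \((I_n\ \,0)\).
Let \(\Sigma_\tau\) be the fibre of \(\Sigma\) over \(\tau\).

A function \emph{has index \(T\)} if replacing \(z_0\) by \(z_0+U\), with \(U\) Hermitian, multiplies it by \(\bfe(TU)\).
A holomorphic function of index \(T\) on \(\calH_{n+r}\) is \(\bfe(Tz_0)\) times a holomorphic function of \((z,\tau)\).
So it is determined by its restriction to \(\Sigma\).

\begin{lem}\label{lem:proj}
Consider the functions of index \(T\) on \(\Sigma\) that are continuous and bounded on each \(\Sigma_\tau\).
There is an operator \(\Pi\) on them, given on each fibre by an integrable kernel, with the following properties.
\begin{enumerate}
\item It commutes with the Jacobi group and with multiplication by functions of \(\tau\).
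\item It fixes restrictions of holomorphic functions.
\item It sends a function of \(z_0\) alone to a constant multiple of \(\bfe(Tz_0)\).
\end{enumerate}
\end{lem}

\begin{proof}
Fix \(\tau\), and define a Hermitian norm and a holomorphic quadratic form by
\[
 \|z\|^2=\pi\tr_\infty(Tz_1Y^{-1}z_1^*+Tz_2^*Y^{-1}z_2),\qquad
 Q(z)=\pi\tr_\infty(Tz_1Y^{-1}z_2).
\]
Write a function of index \(T\) on \(\Sigma_\tau\) as \(\varphi=\bfe(Tz_0)e^{-Q(z)}\widetilde\varphi(z)\).
By \eqref{eq:Sigma}, \(|\varphi|\) is a constant multiple of \(|\widetilde\varphi|e^{-\|z\|^2/2}\).
Let \(\Pi\) be the orthogonal projection of \(L^2(dz)\) onto the functions \(\varphi\) with \(\widetilde\varphi\) entire.
By \cite{Bargmann}, if \(dz\) is normalized by \(\int e^{-\|z\|^2}dz=1\), then
\[
 \widetilde{\Pi\varphi}(z)=\int\widetilde\varphi(z+u)\,e^{-\langle u,z\rangle-\|u\|^2}\,du.
\]
In terms of \(\varphi\) the kernel has absolute value \(e^{-\|u\|^2/2}\).
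So the formula defines \(\Pi\varphi\) for bounded \(\varphi\), and \(\widetilde{\Pi\varphi}\) is entire.
The mean value property gives (2).

An element of the Jacobi group acts between the \(L^2\)-spaces of two fibres as a multiple of a unitary map, and it respects the entire subspaces.
So it intertwines the orthogonal projections, and hence their kernels.
This gives (1).

The translations \(z\mapsto z+(B,B^*)\) and the group \(P_r(\bbA_\infty)\) fix \(z_0\).
If \(\varphi\) depends only on \(z_0\), then \(\bfe(-Tz_0)\Pi\varphi\) is invariant under these point transformations, by (1).
It is entire in \(z\) and invariant under a real form of the \(z\)-space, so it is independent of \(z\).
It is independent of \(\tau\) because \(P_r(\bbA_\infty)\) is transitive on \(\calH_r\).
\end{proof}

\subsection{Primitive Fourier coefficient formula}

\begin{thm}\label{thm:main}
Assume \eqref{eq:hyp}, and let \(\gamma\) and \(T\) be as in Subsection~\ref{subsec:whittaker}.
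The primitive coefficient at \((\gamma,T)\) of the kernel \(\calE(g,h,s_0)\), taken in the variable \(g\), is \(A^{\prim}_{\Si}(\gamma^\circ,T)\,\Phi_{\gamma,T}(h)\).
Consequently
\begin{equation}\label{eq:main}
 c_fA^{\prim}_{\Kl}(\gamma,T)
 =A^{\prim}_{\Si}(\gamma^\circ,T)\,\frac{(\Phi_{\gamma,T},f^\dagger)}{(f^\dagger,f^\dagger)}.
\end{equation}
If \(\frakN=\calO_F\) or \(A^{\prim}_{\Si}(\gamma,T)\ne0\), then \(\gamma^\circ=\gamma\).
\end{thm}

\begin{proof}
By \eqref{eq:FC}, for \(k'\in K_{n,\frakN}\) we have
\[
 \sum_{M\in\calP}\frac{\mu_\calP(L,M)}{\lambda_s(c_M)}(E_n)_T(\bft(c_M)k',iI_n,s)
 =\beta(s)\,W_\frakN(\iota(k',1),s)\,H_s(iI_n).
\]
Take \(k'=k^\circ\).
The last two factors are entire and do not vanish at \(s_0\).
By Proposition~\ref{prop:facts}(1), \(\beta\) is therefore meromorphic and finite at \(s_0\), and
\begin{equation}\label{eq:ASi}
 A^{\prim}_{\Si}(\gamma^\circ,T)=\bbL\,c_T\,b\,\beta(s_0).
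\end{equation}
Taking \(k'=k\) shows that \(A^{\prim}_{\Si}(\gamma,T)=0\) whenever \(k^\circ\ne k\), which proves the last assertion.

Now consider the primitive Fourier--Jacobi coefficient
\[
 \calJ(h,Z,s)=\sum_{M\in\calP}\frac{\mu_\calP(L,M)}{\lambda_s(c_M)}(E_{n+r})_T(\iota(\gamma_M,h)\theta^{-1},Z,s).
\]
For \(\Re s>n+r\), Lemmas~\ref{lem:unfold} and~\ref{lem:moebius} give, on \(\Sigma\),
\begin{equation}\label{eq:J}
 \calJ(h,\cdot,s)=b\,\beta(s)\sum_\eta\sum_X\phi(\eta h,s)(X)\,
 \bigl(\Delta(\tau)^{s-s_0}H_s(z_0)\bigr)\big|\bfm(X)\eta.
\end{equation}
The double sum is \eqref{eq:K} with \(H_s(z_0)\) in place of \(\bfe(Tz_0)\).

The series \(E_{n+r}(y,\cdot,s)\) and its series of absolute values are invariant under a lattice, independent of \(s\), in the Heisenberg group generated by the \(\bfm(X)\) and the \(\bfn(S)\) with \(S_{22}=0\).
This lattice acts cocompactly on \(\Sigma_\tau\).
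Hence the absolute values of the terms of \eqref{eq:J} have a bounded sum on \(\Sigma_\tau\), and \(\Pi\) may be applied term by term.
For the same reason \(\calJ\) is meromorphic in \(s\) with values in the bounded functions on \(\Sigma_\tau\), so \(\Pi\) commutes with its continuation.

By Proposition~\ref{prop:facts}(3) and Lemma~\ref{lem:proj}(2),(3), we have \(\Pi H_s=c(s)\bfe(Tz_0)\), where \(c(s)\) is entire and \(c(s_0)=c_T\).
Lemma~\ref{lem:proj}(1) now turns \eqref{eq:J} into
\[
 \Pi\calJ(h,\cdot,s)=c(s)\,b\,\beta(s)\,\calK(h,\cdot,s).
\]
Both sides are meromorphic in \(s\) and finite at \(s_0\).
At \(s_0\) the function \(\calJ\) is holomorphic in \(Z\), by \eqref{eq:hyp} and Proposition~\ref{prop:facts}(1), so \(\Pi\) fixes it.
With \eqref{eq:ASi} we obtain
\[
 \bbL\,\calJ(h,Z,s_0)=A^{\prim}_{\Si}(\gamma^\circ,T)\,\calK(h,Z,s_0)
\]
on \(\Sigma\), and hence on \(\calH_{n+r}\).

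Apply \(\bbD\), which commutes with translations in \(z_0\).
The left side becomes \(\bfe(Tz_0)\) times the primitive coefficient of \(\calE\), and the right side becomes \(\bfe(Tz_0)A^{\prim}_{\Si}(\gamma^\circ,T)\Phi_{\gamma,T}\).
This is the first assertion.
A primitive coefficient is a finite sum of integrals over compact sets, so it commutes with the pairing against the rapidly decreasing form \(f^\dagger\).
Thus \eqref{eq:main} follows from \eqref{eq:pullback}.
\end{proof}

\section{Examples}\label{sec:examples}

These examples account for the corrections (a)--(c), and are not used above.
Take \(F=\bbQ\), \(E=\bbQ(\sqrt{-3})\), \(n=2\), \(r=1\) and \(\chi=1\).
In the first two, \(\kappa=\nu=6\) and \(\bfk=\bfl=0\).
Then the Eisenstein series and the Euler product in \(C(s)\) converge absolutely at \(s_0\), and \(C\ne0\).
Let \(f_0=\sum a(m)q^m\) be Ramanujan's cusp form of weight \(12\), viewed as a form of level one on \(G_1\).
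It spans its space of cusp forms, so it generates an irreducible representation.

\begin{ex}\label{ex:norm}
Let \(\frakN=(1)\), \(f=f_0\), \(\gamma=1\) and \(T=\diag(1,4)\).
The prime \(2\) is inert, and \(T\) is anisotropic over \(\mathbb F_3\).
So \(\calP\) consists of the completions of \(L=\calO_E^2\) and \(M=\calO_E\oplus\frac12\calO_E\), and \(\lambda_{s_0}(\gamma_M)=4^6\).

Write \(k_L,k_M\) and \(e_L,e_M\) for the values of \(A_{\Kl}\) and \(A_{\Si}\) at the two lattices.
Put \(D_L=(\Phi_{1,T},f^\dagger)\) and \(D_M=(\Phi_{\gamma_M,T},f^\dagger)\).
Theorem~\ref{thm:main} gives
\[
 C(k_L-k_M)=(e_L-e_M)D_L,\qquad Ck_M=e_MD_M.
\]
By Remark~\ref{rem:compare}, the formula printed in \cite{Takeda} says that \(C(k_L-4^6k_M)=(e_L-4^6e_M)D_L\).
Together these would imply \(e_M(D_M-D_L)=0\).
We show that neither factor vanishes.

Since \((M,T)\cong(\calO_E^2,I_2)\), formula \eqref{eq:FC} makes \(e_M\) a nonzero multiple of
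\[
 \sum_U[\calO_E^2+U\calO_E^2:\calO_E^2]^{-6}\,\bfe(U),
\]
where \(U\) runs over the rational Hermitian matrices modulo the integral ones.
The term \(U=0\) equals \(1\).
At most \(m^4\) classes have order \(m\), and for each of them the index is at least \(m\).
So the other terms contribute at most \(\sum_{m\ge2}m^{-2}<1\) in absolute value, and \(e_M\ne0\).

By \eqref{eq:K}, \(\Phi_{1,T}\) is the sum over \(x\in L\) of the Poincar\'e series of weight \(12\) and index \(x^*Tx\), and likewise for \(M\).
Hence \(D_M-D_L\) is a nonzero multiple of
\[
 \sum_{x\in M\setminus L}a(x^*Tx)\,(x^*Tx)^{-11}.
\]
The vectors of norm one contribute \(6\).
The lattice \(M\) has \(12\sum_{d\mid m,\,3\nmid d}d\le6m(m+1)\) vectors of norm \(m\), and Deligne's bound gives \(|a(m)|\le2m^6\).
So the other terms contribute at most \(12\sum_{m\ge2}(m^{-3}+m^{-4})<4\) in absolute value, and \(D_M\ne D_L\).
\end{ex}

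\begin{ex}\label{ex:level}
Let \(\frakN=(25)\), and let \(f\) be the right translate of \(f_0\) by \(\bft(5)\in G_1(\bbQ_5)\).
It has level \(K_1(\frakN)\), and \(f(1,\tau)=5^{-12}f_0(\tau/25)\).
The Siegel operator sends \([f](1,\cdot)\) to \(f(1,\cdot)\).
So the Fourier--Jacobi coefficient of \([f](1,\cdot)\) of index \(1/25\), with respect to the lower right entry, is nonzero.
Its theta components have weight \(11\), so a nonzero one is not constant.
Hence \(A_{\Kl}(1,T)\ne0\) for some positive definite \(T\) with lower right entry \(1/25\).

Choose \(M\in\calP\) maximal with \(A_{\Kl}(\gamma_M,T)\ne0\).
Then \(c_fA^{\prim}_{\Kl}(\gamma_M,T)\ne0\).
On the other hand, \(\varepsilon_2\) is right invariant under \(\bfn(\diag(0,1))\in G_2(\bbQ_5)\).
For every \(g\) with \(g_5=1\) this gives \(A_{\Si}(g,T)=\psi_5(1/25)A_{\Si}(g,T)\), so \(A_{\Si}(g,T)=0\).
Therefore \(A^{\prim}_{\Si}(\gamma_M,T)=0\).
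Both conclusions hold with or without correction (a).
So no choice of \(\Phi_{\gamma,T}\) makes \eqref{eq:main} true with \(\gamma^\circ=\gamma\) at all cusps.
\end{ex}

\begin{ex}\label{ex:vector}
Let \(\frakN=(1)\), \(\gamma=1\), \(T=I_2\), \(\bfk=\bfl=(1)\) and \(\kappa=\nu\ge4\).
In terms of the entries \(t_{ij}\) of its argument, one coordinate of \(P\) is a nonzero multiple of \(\mu t_{13}t_{31}-t_{11}t_{33}\).
At \(R_{T,X}\) this equals \(\mu|X_1|^2-|X_1|^2-|X_2|^2\), which is not harmonic.

The series of \cite[\S4.2]{Takeda} is obtained by applying \(\bbD\) to the theta factors only.
In this coordinate it differs from the modular form \(\Phi_{1,T}\) by a nonzero multiple of
\[
 \sum_j\vartheta_j\,\frac{dE^{(j)}}{d\tau},\qquad\vartheta_j=\sum_X\varphi_j(X)q^{XX^*}.
\]
Under \(\smat{a&b\\c&d}\in\mathrm{SL}_2(\mathbb Z)\), acting in weight \(\mu+2\), this sum changes by
\[
 \frac{(\mu-2)c}{c\tau+d}\sum_j\vartheta_jE^{(j)}.
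\]
By \eqref{eq:K}, the last sum has constant term \(1\).
So the series of \cite{Takeda} is not a modular form in this case.
\end{ex}

\end{document}
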